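\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\it #1:\/} }{\hfill\rule{1.1ex}{1.1ex}\medbreak}
\newenvironment{remark}{\medskip\noindent\underline{\it Remark:\/} }{\medbreak}
\newcommand{\BC}{\mathbb C}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ee}{\mathrm e}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tail}{\operatorname{tail}}

\title{Random words and the testing of\\ matrix product states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

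\begin{abstract}
A pure quantum state on a chain is a matrix product state of bond dimension $r$ when its Schmidt rank across each of the $N$ cuts is at most $r$. One wishes to decide, from copies of an unknown state, whether it has this form or lies at distance at least $\ep$ from all such states. For fixed $r\geq2$ and $\ep$, the number of copies needed was known to lie between $N^{1/2}$ and $N$. We show that it is of order $N^{1-1/r}/\ep^2$, already for qubits. For one-sided tests and large local dimensions, the order is $r^2N^{1-1/r}/\ep^2$, uniformly in all three parameters and on every tree; two-sided error saves at most a polylogarithmic factor. The lower bounds come from random words and from the expansion of matrix integrals in partitions. The upper bound comes from a flow on the Schmidt coefficients.
\end{abstract}

\tableofcontents

\vspace{1cm}

\subsubsection*{Tensor networks and the number of copies in a test}

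Take a tree with $N\geq1$ edges and a finite-dimensional Hilbert space $H_v$ at each vertex $v$. Removing the $i$th edge splits $H:=\bigotimes_vH_v$ as $E_i\otimes F_i$. For an integer $r\geq 1$, put
\begin{equation}
X_r:=\{x\in H~|~x\mbox{ has rank $\leq r$ in $E_i\otimes F_i$, for } 1\leq i\leq N\}.
\end{equation}
The unit vectors in $X_r$ are the {\em tree tensor network states} of bond dimension $r$. When the tree is a chain, they are the {\em matrix product states}. The trace distance from a unit vector $\psi$ to these states is given by
\begin{equation}
\dist(\psi)^2=1-\max_{\phi\in X_r,~\|\phi\|=1}|\la\phi,\psi\ra|^2 .
\end{equation}
A {\em test} on $m$ copies is an operator $0\leq Q\leq I$ on $H^{\otimes m}$; it accepts $\psi$ with probability $\la\psi^{\otimes m},Q\psi^{\otimes m}\ra$. It is an {\em $\ep$-test} if this probability is
$$
\geq 2/3~~\mbox{for }\psi\in X_r,\qquad\quad \leq 1/3~~\mbox{for }\dist(\psi)\geq\ep,
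$$
and it is {\em one-sided} if the probability equals $1$ on $X_r$. Let $m_2$ be the least $m$ for which an $\ep$-test exists, and $m_1\geq m_2$ the least $m$ for which a one-sided $\ep$-test exists.

For $r=1$, Harrow and Montanaro \cite{HM} showed that $O(1/\ep^2)$ copies suffice, whatever $N$ is. For $N=1$, one-sided rank testing was settled by O'Donnell and Wright \cite{OW}. For chains and $r\geq2$, Soleimanifar and Wright \cite{SW} proved
\begin{equation}\label{old}
c\,N^{1/2}/\ep^2\leq m_2\leq m_1\leq C\,r^2N/\ep^2,
\end{equation}
the lower bound for large enough local dimensions, and they left the gap as an open problem. Chen, Wang and Zhang \cite{CWZ} improved the dependence of the lower bound on $r$, keeping the power $N^{1/2}$. Lovitz and Lowe \cite{LL} extended the upper bound to trees, and showed for fixed $\ep$ that $m_1\geq c\,r^2N/\log N$ once $r$ is at least of order $\log N$. For $r=2$, they found the order $N^{1/2}$ for a related problem about products of bipartite states. To our knowledge, the power of $N$ had not been determined for any fixed $r\geq2$.

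The test of \cite{SW,LL} measures one Young diagram for each edge, and accepts when every diagram has at most $r$ rows. Call it $\Pi$; it is described in section 1.2. The first theorem, proved in section 3, says that it needs fewer copies than (\ref{old}) suggests.

\begin{theorem}\label{upper}
For every tree, all local dimensions, $r\geq1$ and $0<\ep\leq1$, the test $\Pi$ is a one-sided $\ep$-test as soon as
\begin{equation}\label{mbound}
m\geq 16\,(r+1)^2\,\frac{N^{1-1/r}}{\ep^2}.
\end{equation}
\end{theorem}

\subsubsection*{Random words, decreasing subsequences and one-sided tests}

The diagram measured on an edge has the law of the RSK shape of a random word of length $m$, whose letter probabilities are the squared Schmidt coefficients. It has more than $r$ rows when the word has a strictly decreasing subsequence of length $r+1$. Suppose one letter is frequent and the others have total probability about $\ep^2/N$. Such a subsequence then needs $r$ rare letters, and the expected number of edges where it occurs is about $N(m\ep^2/r^2N)^r$. This explains the exponent in (\ref{mbound}), and section 4.2 turns it into a proof.

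For the lower bounds we assume
\begin{equation}\label{dims}
\dim H_v\geq(2r)^{\deg v}\quad\mbox{for all } v.
\end{equation}
On a chain, $\dim H_v\geq 2r$ is enough, provided $N$ is replaced by $\lceil N/2\rceil$ in Theorems \ref{one} and \ref{two}; see section 4.1.

\begin{theorem}\label{one}
Under (\ref{dims}), for all $N,r\geq1$ and $0<\ep\leq1/3$,
\begin{equation}
\frac{r^2N^{1-1/r}}{60\,\ep^2}\leq m_1\leq\frac{17\,(r+1)^2N^{1-1/r}}{\ep^2}.
\end{equation}
\end{theorem}

\subsubsection*{Integrals over Grassmannians and two-sided tests}

A two-sided test may use the whole diagram, so entire probability measures on partitions must be compared. Our starting point is the work of Adler and van Moerbeke \cite{AvM}, who expand an integral over the Grassmannian of $p$-planes in $\BC^n$ as
\begin{equation}\label{avm}
\sum_{\kappa}t^{|\kappa|}\frac{(p)_\kappa(p')_\kappa}{(h^\kappa)^2(n)_\kappa}
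=\int_{U(n)}\ee^{t\Tr AUBU^{\dag}}dU,
\end{equation}
with $A,B$ projections of ranks $p,p'$, and read the series as an expectation over random words. We use this dictionary in both directions, with general Hermitian $A$ and $B$. An $L^2$-distance between two laws of random words is first written in terms of such integrals. After a shift of $A$ and $B$ by scalars, the integrals are expanded again in partitions. In the second expansion the low order terms can be cancelled, and the denominators $(n)_\kappa$ make the others small (section 2.2). This leads, in section 4.3, to:

\begin{theorem}\label{two}
Assume (\ref{dims}), let $r\geq2$ and set $q:=\min\{r,\,1+\lceil\log(Nr)\rceil\}$. If $0<\ep\leq1/3$ and $\ep^2\leq N/(4q^3)$, then
\begin{equation}
m_2\geq\frac{r^2N^{1-1/r}}{700\,q^4\,\ep^2}.
\end{equation}
\end{theorem}

The last condition on $\ep$ is automatic when $N\geq q^3$. For fixed $r$, no assumption such as (\ref{dims}) is needed on a chain (section 4.4):

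\begin{corollary}\label{qubits}
For each $r\geq2$ there are $c_r>0$ and $N_r$ such that, on every chain with $N\geq N_r$ edges and local dimensions $\geq2$, and for $0<\ep\leq1/3$,
$$
c_r\,\frac{N^{1-1/r}}{\ep^2}\leq m_2\leq m_1\leq17\,(r+1)^2\,\frac{N^{1-1/r}}{\ep^2}.
$$
\end{corollary}

\begin{remark}
When $r$ grows, a factor of order $q^4$ remains between the bounds on $m_2$; we do not determine it. Nearly quadratic two-sided lower bounds for rank testing and other spectral problems are due to Fanizza, O'Donnell and Wadhwa \cite{FOW} and to Wang \cite{Wang}, who hide matched moments behind Haar-random vectors and subspaces. Section 2.2 is a relative of their method, and we claim no novelty for the power $r^2$ in Theorem \ref{two}. Its new content is the power of $N$.
\end{remark}

\section{Young diagrams and Schmidt coefficients}

\subsection{Schur polynomials and random words}

The facts listed here can be found in Macdonald \cite{Mac} and Stanley \cite{Stanley}. A partition $\lb$ has $|\lb|$ boxes and $\lb_1^\top$ rows. The product of its hook lengths is $h^\lb$, and $f^\lb=|\lb|!/h^\lb$ counts its standard tableaux. For a vector $x$, write $|x|:=\sum x_s$, and let $1^n$ be the vector of $n$ ones.

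\begin{itemize}
\item The Schur polynomials $s_\lb$ and the skew Schur polynomials $s_{\lb/\mu}$ have non-negative coefficients, and $s_\lb$ is a polynomial in the power sums of degree $\leq|\lb|$. For $x\geq0$, one has $s_\lb(x)>0$ exactly when $x$ has at least $\lb_1^\top$ positive entries. Moreover
\begin{equation}\label{special}
s_\lb(1^n)=\frac{(n)_\lb}{h^\lb},\qquad (n)_\lb:=\prod_{(i,j)\in\lb}(n+j-i).
\end{equation}

\item {\em Branching rules.} With $\mu\nearrow\lb$ meaning that $\lb$ is $\mu$ plus one box,
\begin{equation}\label{pieri}
\sum_{\lb:\,\mu\nearrow\lb}s_\lb(x)=|x|\,s_\mu(x),\qquad \sum_{\mu:\,\mu\nearrow\lb}f^\mu=f^\lb,
\end{equation}
\begin{equation}\label{skew}
s_\lb(x,z)=\sum_\mu s_\mu(x)s_{\lb/\mu}(z),\qquad
\sum_\lb\frac{s_{\lb/\mu}(z)}{h^\lb}=\frac{\ee^{|z|}}{h^\mu}.
\end{equation}

\item {\em Cauchy's identity} gives
\begin{equation}\label{cauchy}
\sum_{|\kappa|=j}s_\kappa(1^q)^2=\binom{q^2+j-1}{j}.
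\end{equation}

\item {\em Integration over $U(n)$.} For Haar probability measure, the mean of $s_\lb(AUBU^\dag)$ is $s_\lb(A)s_\lb(B)/s_\lb(1^n)$ when $\lb_1^\top\leq n$. Together with (\ref{special}) and the case $\mu=\emptyset$ of (\ref{skew}), this gives, for Hermitian $A$ and $B$,
\begin{equation}\label{hciz}
\int_{U(n)}\ee^{t\Tr AUBU^\dag}dU=\sum_{\lb_1^\top\leq n}t^{|\lb|}\,\frac{s_\lb(A)s_\lb(B)}{(n)_\lb}.
\end{equation}
Formula (\ref{avm}) is the case of two projections.

\item {\em Random words.} Draw $\ell$ independent letters, the letter $s$ with probability $x_s/|x|$. The RSK shape $\lb$ of the word has the law
\begin{equation}\label{words}
P^\ell_x(\lb):=\frac{f^\lb s_\lb(x)}{|x|^\ell},\qquad|\lb|=\ell,
\end{equation}
and $\lb_1^\top$ is the length of its longest strictly decreasing subsequence.
\end{itemize}

\subsection{The test $\Pi$}

A vector $\chi\in E\otimes F$ can be written $\sum_s\sqrt{a_s}\,u_s\otimes v_s$, with orthonormal $u_s$ and $v_s$. We call $a=(a_s)$ its {\em spectrum}, and write $\tail(a)$ or $\tail(\chi)$ for the sum of the entries left after removing the $r$ largest. Inner products are linear in the second variable. We need the following consequences of Schur--Weyl duality (see \cite{GW,OW}).

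\begin{itemize}
\item $\Sym^\ell(E\otimes F)=\bigoplus_{|\lb|=\ell}V_\lb(E)\otimes V_\lb(F)$. As $\ell$ and $\lb$ vary, the non-zero summands are irreducible and pairwise inequivalent under $U(E)\times U(F)$. The $\lb$th summand is of type $\lb$ for the permutations of the $\ell$ copies of $E$.

\item If $\chi$ is a unit vector with spectrum $a$, the $\lb$th component of $\chi^{\otimes\ell}$ has squared norm $P^\ell_a(\lb)$.

\item A tensor which is antisymmetric in $r+1$ of the copies of $E$ has no component of type $\lb$ with $\lb_1^\top\leq r$.
\end{itemize}

Choose a root of the tree, and let $E_i$ be the tensor product over the set $A_i$ of vertices lying below the $i$th edge. Number the edges from the leaves upwards, so that
\begin{equation}\label{laminar}
A_j\subset A_i\quad\mbox{or}\quad A_j\cap A_i=\emptyset,\qquad\mbox{whenever } j<i.
\end{equation}
Let $\Pi_i$ be the orthogonal projection of $H^{\otimes m}$ onto the types $\lb$ with $\lb_1^\top\leq r$, for the permutations of the $m$ copies of $E_i$. It comes from a central element of the group algebra. So it commutes with the permutations of the copies of $\bigotimes_{v\in A}H_v$ whenever $A$ contains $A_i$ or is disjoint from it. By (\ref{laminar}), the $\Pi_i$ commute with one another, and they commute with the permutations of the copies of $H$. The test is the projection
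\begin{equation}
\Pi:=\Pi_1\Pi_2\cdots\Pi_N .
\end{equation}
If $\phi\in X_r$, then $\Pi_i\phi^{\otimes m}=\phi^{\otimes m}$ for all $i$, so $\Pi$ accepts with probability one.

\subsection{Some inequalities for elementary symmetric polynomials}

Put $k:=r+1$. Let $a=(a_1,\ldots,a_d)$ have positive entries, with $d\geq k$, and let $e_j=e_j(a)$ be its elementary symmetric polynomials. For a set $J$ of indices, $a_J:=\prod_{s\in J}a_s$, and $a\backslash J$ is $a$ with these entries deleted. Define
\begin{equation}\label{rates}
\tau:=\frac{e_k}{e_r},\qquad R_s:=\frac{e_r(a\backslash s)}{e_k},\qquad
R_J:=\sum_{s\in J}R_s,\qquad w_J:=\frac{e_{k-|J|}(a\backslash J)}{e_k}.
\end{equation}
If a $k$-set $S$ is drawn with probability $a_S/e_k$, then $a_Jw_J$ is the probability that $S\supseteq J$. Hence
\begin{equation}\label{count}
\sum_{|J|=j}a_Jw_J=\binom kj,\qquad\mbox{and in particular}\qquad\sum_sa_sR_s=k.
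\end{equation}
Part (i) below is familiar from volume sampling \cite{DRVW}.

\begin{lemma}\label{elem}
The following hold:
\begin{description}
\item[(i)] $\tail(a)\leq k\tau$, and $0<R_s\leq1/\tau$;
\item[(ii)] $w_J/R_J\leq\tau^{-(j-1)}$, for $1\leq|J|=j\leq r$;
\item[(iii)] $w_J/R_J\leq\tau^{-(r-1)}/e_1$, for $|J|=k$.
\end{description}
\end{lemma}

\begin{proof}
We have $ke_k=\sum_{|S|=r}a_S\sum_{s\notin S}a_s\geq e_r\tail(a)$ and $0<e_r(a\backslash s)\leq e_r$, which gives (i).

Fix $s$ and put $e'_l:=e_l(a\backslash s)$. By Newton's inequalities, the ratio $e'_l/e'_{l-1}$ is non-increasing for $1\leq l\leq k$. Therefore
$$
e_k=e'_k+a_se'_r\leq\frac{e'_r}{e'_{r-1}}\,(e'_r+a_se'_{r-1})=\frac{e'_r}{e'_{r-1}}\,e_r ,
$$
and so $e'_l\geq\tau e'_{l-1}$ for $1\leq l\leq r$. If $s\in J$ and $|J|=j$, then
$$
e_kw_J\leq e'_{r-(j-1)}\leq\tau^{-(j-1)}e'_r=\tau^{-(j-1)}e_kR_s,
$$
proving (ii). If $|J|=k$, then $e_kw_J=1$, while
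$$
e_kR_J=\sum_{s\in J}e_r(a\backslash s)\geq\tau^{r-1}\sum_{s\in J}(e_1-a_s)\geq r\,\tau^{r-1}e_1,
$$
proving (iii).
\end{proof}

\section{Probability measures on partitions}

\subsection{Deleting a letter and enlarging the alphabet}

Giving the word in (\ref{words}) a Poisson length of mean $|x|$ produces a probability measure on all partitions,
\begin{equation}\label{poisson}
P_x(\lb):=\ee^{-|x|}\,\frac{s_\lb(x)}{h^\lb}=\ee^{-|x|}\frac{|x|^\ell}{\ell!}P_x^\ell(\lb),\qquad\ell=|\lb| .
\end{equation}
For equal $x_s$, this is the measure used in \cite{AvM}. Write $\|P-P'\|:=\frac12\sum_\lb|P(\lb)-P'(\lb)|$ for the total variation distance.

\begin{lemma}\label{kernels}
Let $x,y,z$ be non-negative vectors, with $|x|=|y|>0$, and put $d_\ell:=\|P^\ell_x-P^\ell_y\|$. Then
\begin{description}
\item[(i)] $d_\ell$ is non-decreasing in $\ell$, and $\|P_x-P_y\|$ is the mean of $d_\ell$ for a Poisson variable $\ell$ of mean $|x|$;
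\item[(ii)] $\|P_{(x,z)}-P_{(y,z)}\|\leq\|P_x-P_y\|$.
\end{description}
\end{lemma}

\begin{proof}
By (\ref{pieri}), moving from $\lb$ to $\mu\nearrow\lb$ with probability $f^\mu/f^\lb$ is a Markov kernel which takes $P_x^{\ell+1}$ to $P^\ell_x$. By (\ref{skew}), moving from $\mu$ to $\lb$ with probability $\ee^{-|z|}s_{\lb/\mu}(z)h^\mu/h^\lb$ is a Markov kernel which takes $P_x$ to $P_{(x,z)}$. Neither kernel depends on $x$, and kernels do not increase total variation. The formula for $\|P_x-P_y\|$ follows from (\ref{poisson}).
\end{proof}

\subsection{Expressing the distance between two measures as an integral}

The next identity is a Poissonized relative of a computation in \cite{OW}. For $a\in[-1,\infty)^n$, write $1+a$ for the vector $(1+a_s)$.

\begin{proposition}\label{chisq}
For $a,a'\in[-1,\infty)^n$ and $b>0$,
\begin{equation}
\sum_{\lb_1^\top\leq n}\frac{\bigl(P_{b(1+a)}(\lb)-P_{b(1+a')}(\lb)\bigr)^2}{P_{b1^n}(\lb)}
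=\sum_{\kappa_1^\top\leq n}b^{|\kappa|}\,\frac{\bigl(s_\kappa(a)-s_\kappa(a')\bigr)^2}{(n)_\kappa}.
\end{equation}
\end{proposition}

\begin{proof}
Let $A,A'$ be the diagonal matrices of $a,a'$. By (\ref{special}), $P_{b1^n}(\lb)=\ee^{-nb}b^{|\lb|}(n)_\lb/(h^\lb)^2$. Hence
\begin{align*}
&\sum_{\lb_1^\top\leq n}\frac{P_{b(1+a)}(\lb)P_{b(1+a')}(\lb)}{P_{b1^n}(\lb)}\\
&\quad=\ee^{-b(n+|a|+|a'|)}\sum_{\lb_1^\top\leq n}b^{|\lb|}\frac{s_\lb(1+a)s_\lb(1+a')}{(n)_\lb}\\
&\quad=\ee^{-b(n+|a|+|a'|)}\int_{U(n)}\ee^{b\Tr(I+A)U(I+A')U^\dag}dU,&&\mbox{by (\ref{hciz}),}\\
&\quad=\int_{U(n)}\ee^{b\Tr AUA'U^\dag}dU\\
&\quad=\sum_{\kappa_1^\top\leq n}b^{|\kappa|}\frac{s_\kappa(a)s_\kappa(a')}{(n)_\kappa},&&\mbox{by (\ref{hciz}) again.}
\end{align*}
All the series converge absolutely. Apply this to the pairs $(a,a)$, $(a,a')$ and $(a',a')$.
\end{proof}

For $q\geq2$, we shall use two sets of Chebyshev nodes, a standard way of matching moments (see e.g.\ \cite{KV}):
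\begin{equation}\label{nodes}
c:=\Bigl(\cos\frac{2s\pi}{q}\Bigr)_{1\leq s\leq q},\qquad c':=\Bigl(\cos\frac{(2s-1)\pi}{q}\Bigr)_{1\leq s\leq q}.
\end{equation}
The sum of a trigonometric polynomial of degree $<q$ over $q$ equally spaced angles does not depend on the first angle. So $c$ and $c'$ have the same power sums of degree $<q$, and $|c|=|c'|=0$. The same agreement then holds for $1-c$ and $1-c'$. On the other hand,
\begin{equation}\label{gap}
1-c_q=0,\qquad\mbox{whereas}\qquad 1-c'_s\geq1-\cos\frac\pi q\geq\frac2{q^2}~~\mbox{for all }s.
\end{equation}

\begin{corollary}\label{block}
Let $2\leq q\leq n$, $x=(1^{n-q},1-c)$ and $y=(1^{n-q},1-c')$. If $b>0$ and $\theta:=\ee^2(q+1)b/n\leq1/2$, then
$$
\|P_{bx}-P_{by}\|\leq\sqrt2\,\theta^{q/2}.
$$
\end{corollary}

\begin{proof}
Use Proposition \ref{chisq} with $a=(0,\ldots,0,-c)$ and $a'=(0,\ldots,0,-c')$. The terms with $|\kappa|<q$ vanish. In the others, $|s_\kappa(a)|$ and $|s_\kappa(a')|$ are at most $s_\kappa(1^q)$. A column of $l\leq n$ boxes contributes to $(n)_\kappa$ at least
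$$
n(n-1)\cdots(n-l+1)\geq(n!)^{l/n}\geq(n/\ee)^l,
$$
so $(n)_\kappa\geq(n/\ee)^{|\kappa|}$. For $j\geq q$, the number (\ref{cauchy}) is at most $(\ee(q^2+j)/j)^j\leq(\ee(q+1))^j$. By Cauchy--Schwarz with respect to the probability $P_{b1^n}$,
$$
4\,\|P_{bx}-P_{by}\|^2\leq4\sum_{j\geq q}\theta^j\leq8\,\theta^q .
$$
\end{proof}

\section{A flow on Schmidt coefficients and the upper bound}

This section proves Theorem \ref{upper}. Fix a unit vector $\psi$ with $\dist(\psi)\geq\ep$, and recall that $k=r+1$. We construct a combination of $k\times k$ minors which is large at $\psi$ and has small derivatives there.

\subsection{Bounding the probability of rejection by a polynomial}

\begin{lemma}\label{witness}
Let $m\geq k$ and $g=\sum_ig^{(i)}$, where $g^{(i)}\in\Sym^kH$ is antisymmetric in the $k$ copies of $E_i$. Define $g_j\in\Sym^jH$ by
\begin{equation}\label{taylor}
\la g,(\psi+z)^{\otimes k}\ra=\sum_{j=0}^k\la g_j,z^{\otimes j}\ra,\qquad z\in H .
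\end{equation}
If $g_0\neq0$, then $\Pi$ rejects $\psi$ with probability at least
\begin{equation}\label{reject}
\Bigl(1+\sum_{j=1}^k\binom mj^{-1}\frac{\|g_j\|^2}{|g_0|^2}\Bigr)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi\in\Sym^mH$ be the symmetrization of $g\otimes\psi^{\otimes(m-k)}$. By section 1.2, $\Pi_i$ kills $g^{(i)}\otimes\psi^{\otimes(m-k)}$, and $\Pi$ commutes with symmetrization. So $\Pi\Phi=0$, and
\begin{equation}\label{cs}
|g_0|=|\la\Phi,\psi^{\otimes m}\ra|\leq\|\Phi\|\,\|(I-\Pi)\psi^{\otimes m}\| .
\end{equation}
Write $x=x_0\psi+z$, with $z\perp\psi$. There is a unitary map from $\Sym^mH$ to $\bigoplus_{j=0}^m\Sym^j(\psi^\perp)$ which sends $x^{\otimes m}$ to the vector with components $\binom mj^{1/2}x_0^{m-j}z^{\otimes j}$. Since
$$
\la\Phi,x^{\otimes m}\ra=x_0^{m-k}\la g,x^{\otimes k}\ra=\sum_{j=0}^kx_0^{m-j}\la g_j,z^{\otimes j}\ra,
$$
the $j$th component of $\Phi$ is $\binom mj^{-1/2}$ times the projection of $g_j$ onto $\Sym^j(\psi^\perp)$ for $j\leq k$, and is zero for $j>k$. Thus $\|\Phi\|^2\leq\sum_{j=0}^k\binom mj^{-1}\|g_j\|^2$, and (\ref{cs}) gives the claim.
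\end{proof}

\subsection{The flow}

The usual way of approximating $\psi$ in $X_r$ keeps the $r$ largest Schmidt coefficients on each edge in turn (see \cite{VC}). We shrink the large coefficients as well, an idea taken from Liberty's algorithm for matrix sketching \cite{Liberty}. Its purpose here is to prevent the derivatives of minors on different edges from adding up coherently. Set
\begin{equation}\label{times}
T:=\frac{\ep^2}{4k},\qquad\tau_0:=\frac TN .
\end{equation}
We build a contraction $K$ on $H$, starting from $K=I$ and treating the edges $i=1,\ldots,N$ in order. On reaching the $i$th edge, write
$$
K\psi=\sum_{s=1}^d\sqrt{a_s}\,u_s\otimes v_s\in E_i\otimes F_i,\qquad a_s>0,
$$
and perform two steps, with the notation (\ref{rates}).

\begin{description}
\item[(a)] {\em Shrinking.} If $d\geq k$ and $\tau(a)>\tau_0$, keep $u_s,v_s$ fixed and solve
\begin{equation}\label{flow}
\dot a_s=-R_s(a)\,a_s,\qquad\dot K=-\tfrac12RK,\qquad R:=\sum_sR_s(a)\,u_su_s^\dag\otimes I_{F_i},
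\end{equation}
until $\tau(a)=\tau_0$. Otherwise skip this step.

\item[(b)] {\em Truncating.} Multiply $K$ on the left by the projection of $E_i$ onto the span of $r$ vectors $u_s$ with the largest $a_s$, or of all the $u_s$ if $d\leq r$.
\end{description}

During (a), the operator $K$ is multiplied on the left by a contraction of $E_i$ which is diagonal in the $u_s$, and the spectrum of $K\psi$ is the current vector $a$. The $a_s$ stay positive, since $R_s\leq1/\tau_0$. By (\ref{count}), $\|K\psi\|^2=e_1(a)$ decreases at the constant rate $k$, so the step ends in finite time. By Lemma \ref{elem}(i), step (b) decreases $\|K\psi\|^2$ by at most $k\tau_0$.

Let a single clock run during the steps (a), and let $t_*$ be its final reading. Write $K_t$ for the operator at time $t$; it is smooth apart from finitely many jumps, at which it is multiplied on the left by projections.

\begin{lemma}\label{long}
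One has $t_*>T$, and $\|K_t\psi\|^2\geq1/2$ for $t\leq T$.
\end{lemma}

\begin{proof}
At every time,
\begin{equation}\label{loss}
1-\|K_t\psi\|^2\leq kt+Nk\tau_0=kt+\ep^2/4 ,
\end{equation}
which proves the second claim. The final operator is $K=B_N\cdots B_1$, where $B_i$ acts on $E_i$ and has rank at most $r$ there. Every vector in the range of $B_i^\dag\otimes I_{F_i}$ has rank at most $r$ in $E_i\otimes F_i$. By (\ref{laminar}), each of $B_1^\dag,\ldots,B_{i-1}^\dag$ acts on one side of this cut, and so cannot increase the rank. Therefore
$$
\phi:=K^\dag K\psi=B_1^\dag\cdots B_N^\dag K\psi\in X_r .
$$
Now $\la\phi,\psi\ra=\|K\psi\|^2$ and $\|\phi\|\leq\|K\psi\|$. It follows that $\|K\psi\|^2\leq1-\dist(\psi)^2\leq1-\ep^2$. Comparing with (\ref{loss}) gives $kt_*\geq3\ep^2/4$, so $t_*\geq 3T$.
\end{proof}

\subsection{Integrating minors along the flow}

Consider a time $t\in(0,T)$ interior to step (a) on the $i$th edge. For $|J|=j$, let $u_J\in E_i^{\otimes j}$ and $v_J\in F_i^{\otimes j}$ be the normalized wedge products of the $u_s$ and of the $v_s$, $s\in J$. The vectors $\xi_J:=u_J\otimes v_J$ are orthonormal in $\Sym^jH$, and
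\begin{equation}\label{minor}
\la\xi_J,y^{\otimes j}\ra=\det\bigl(\la u_s\otimes v_{s'},y\ra\bigr)_{s,s'\in J},\qquad y\in H.
\end{equation}
Define
\begin{equation}\label{defg}
\gamma(t):=(K_t^\dag)^{\otimes k}\sum_{|S|=k}\frac{\sqrt{a_S}}{e_k}\,\xi_S,\qquad g:=\int_0^T\gamma(t)\,dt .
\end{equation}
By (\ref{laminar}), $K_t$ is the tensor product of an operator on $E_i$ and an operator on $F_i$. So $\gamma(t)$ is antisymmetric in the copies of $E_i$, and $g$ has the form required in Lemma \ref{witness}.

\begin{proposition}\label{derivs}
For this $g$, one has $g_0=T$ and
$$
\|g_j\|^2\leq\binom kj\,T\,\tau_0^{-(j-1)}~~\mbox{for }1\leq j\leq r,\qquad
\|g_k\|^2\leq2\,T\,\tau_0^{-(r-1)} .
$$
\end{proposition}

\begin{proof}
In the bases $u_s,v_s$, the vector $K_t\psi$ is the diagonal matrix $(\sqrt{a_s})$. Expanding the principal minors (\ref{minor}) of $K_t\psi+K_tz$, we find
\begin{align*}
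\la\gamma(t),(\psi+z)^{\otimes k}\ra
&=\sum_{|S|=k}\frac{\sqrt{a_S}}{e_k}\sum_{J\subseteq S}\sqrt{a_{S\backslash J}}\,\la\xi_J,(K_tz)^{\otimes|J|}\ra\\
&=\sum_{|J|\leq k}\sqrt{a_J}\,w_J\,\la\xi_J,(K_tz)^{\otimes|J|}\ra .
\end{align*}
Since $w_\emptyset=1$, this gives $g_0=T$, and
$$
g_j=\int_0^T(K_t^\dag)^{\otimes j}\sum_{|J|=j}\sqrt{a_J}\,w_J\,\xi_J\,dt .
$$
Let $j\geq1$, take a unit vector $\eta\in H^{\otimes j}$, and put $\eta_t:=K_t^{\otimes j}\eta$. Let $R^{(j)}\geq0$ be the sum of $j$ copies of $R$, one acting on each factor. The $\xi_J$ are orthonormal eigenvectors of $R^{(j)}$, with eigenvalues $R_J$. By (\ref{flow}),
$$
-\frac d{dt}\|\eta_t\|^2=\la\eta_t,R^{(j)}\eta_t\ra\geq\sum_{|J|=j}R_J\,|\la\xi_J,\eta_t\ra|^2 .
$$
The jumps of $K_t$ do not increase $\|\eta_t\|$. Integrating over all the edges at once, we therefore obtain
\begin{equation}\label{dissip}
\int_0^T\sum_{|J|=j}R_J\,|\la\xi_J,\eta_t\ra|^2\,dt\leq1 .
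\end{equation}
Cauchy--Schwarz in $(t,J)$ now gives
$$
|\la g_j,\eta\ra|^2=\Bigl|\int_0^T\sum_{|J|=j}\sqrt{a_J}\,w_J\la\xi_J,\eta_t\ra\,dt\Bigr|^2
\leq\int_0^T\sum_{|J|=j}a_Jw_J\,\frac{w_J}{R_J}\,dt .
$$
Along the flow $\tau\geq\tau_0$, and $e_1\geq1/2$ by Lemma \ref{long}. The bounds follow from (\ref{count}) and Lemma \ref{elem}(ii),(iii), on taking the supremum over $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We have seen that $\Pi$ accepts the states in $X_r$ with probability one. By (\ref{mbound}) and (\ref{times}),
$$
\rho:=\frac k{m\tau_0}=\frac{4k^2N}{m\ep^2}\leq\frac{N^{1/r}}4,\qquad\frac km\leq\frac1{32}.
$$
Using Proposition \ref{derivs}, $T=N\tau_0$ and $\binom kj/\binom mj\leq(k/m)^j$, we get
$$
\sum_{j=1}^k\binom mj^{-1}\frac{\|g_j\|^2}{T^2}
\leq\frac1N\sum_{j=1}^r\rho^j+\frac{2k}m\,\frac{\rho^r}N
\leq\sum_{j\geq1}4^{-j}+\frac1{64}<\frac12 .
$$
By Lemma \ref{witness}, $\psi$ is rejected with probability at least $2/3$.
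\end{proof}

\begin{remark}
The minors have degree $r+1$, but only the powers of $\rho$ up to $\rho^r$ occur, thanks to Lemma \ref{elem}(iii). This is the counterpart of the one frequent letter in the random word.
\end{remark}

\section{Lower bounds from random words}

\subsection{States carried by the edges}

As in \cite{SW,LL}, the hard states are products over the edges. Attach a space of dimension at most $2r$ to each end of each edge. By (\ref{dims}), the tensor product of the spaces attached at $v$ embeds in $H_v$. Unit vectors $\phi_i$, one in the pair of spaces of each edge, then define a state $\Psi:=\bigotimes_i\phi_i\in H$. An edge can be left unused by giving it one-dimensional spaces. On a chain, using every second edge requires only $\dim H_v\geq2r$, and $N$ then counts the edges in use.

The following lemma is of the kind used in \cite{SW,LL}; we include the short proof.

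\begin{lemma}\label{far}
If every $\phi_i$ has rank at most $r$, then $\Psi\in X_r$. In general,
\begin{equation}\label{product}
|\la\Psi,\chi\ra|^2\leq\|\chi\|^2\prod_i\bigl(1-\tail(\phi_i)\bigr),\qquad\chi\in X_r .
\end{equation}
In particular, if $\ep^2\leq1/2$ and $\tail(\phi_i)\geq2\ep^2/N$ on $N$ edges, then $\dist(\Psi)\geq\ep$.
\end{lemma}

\begin{proof}
The rank of $\Psi$ across the $i$th cut is that of $\phi_i$. For (\ref{product}), project each $H_v$ onto the embedded subspace. This keeps $\chi$ in $X_r$, does not increase its norm, and does not change $\la\Psi,\chi\ra$. Now let $v$ be a leaf, with edge $i$. There is a projection $\Lambda$ of rank at most $r$ on the space at $v$ with $\Lambda\chi=\chi$. The partial inner product $\chi'$ of $\phi_i$ with $\chi$ equals that of $\Lambda\phi_i$ with $\chi$. So
$$
\|\chi'\|^2\leq\|\chi\|^2\,\|\Lambda\phi_i\|^2\leq\|\chi\|^2\bigl(1-\tail(\phi_i)\bigr).
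$$
The map $\chi\mapsto\chi'$ acts on $v$ and its neighbour, which lie on the same side of every other cut. Hence $\chi'$ satisfies the rank conditions of the tree with $v$ removed, and (\ref{product}) follows by induction. The last claim follows from $\ee^{-2\ep^2}\leq1-\ep^2$.
\end{proof}

\subsection{One-sided tests}

\begin{proof}[Proof of Theorem \ref{one}]
The upper bound is Theorem \ref{upper}. For the lower bound, put $\delta:=4\ep^2/N<1/2$, and let every $\phi_i\in\BC^{2r}\otimes\BC^{2r}$ have the spectrum
$$
a=\Bigl(1-\delta,\ \frac\delta{2r-1},\ldots,\frac\delta{2r-1}\Bigr).
$$
Then $\tail(a)\geq\delta/2$, so $\dist(\Psi)\geq\ep$ by Lemma \ref{far}.

A one-sided test $Q$ fixes $\phi^{\otimes m}$ for all $\phi\in X_r$, and therefore dominates the projection onto the span of these vectors. This span contains the tensor product, over the edges, of the spaces
$$
W:=\mbox{span}\{\chi^{\otimes m}~|~\chi\in\BC^{2r}\otimes\BC^{2r}\mbox{ of rank}\leq r\}.
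$$
The space $W$ is invariant under $U(2r)\times U(2r)$. By section 1.2, it is the sum of the components with $\lb_1^\top\leq r$. So $Q$ rejects $\Psi$ with probability at most $N\,P^m_a(\lb_1^\top>r)$.

If $\lb_1^\top>r$, the random word has a strictly decreasing subsequence of $r$ rare letters. At $r$ given positions, this has probability at most $\delta^r/r!$. Thus
\begin{equation}
N\,P^m_a(\lb_1^\top>r)\leq N\binom mr\frac{\delta^r}{r!}\leq N\Bigl(\frac{4\ee^2m\ep^2}{r^2N}\Bigr)^r .
\end{equation}
For $m\leq r^2N^{1-1/r}/(60\ep^2)$, this is less than $1/2$, so $Q$ is not an $\ep$-test.
\end{proof}

\subsection{Two-sided tests}

Let $x\geq0$ have $M$ entries, with $|x|=M$, and let $0<\delta\leq1/2$. With $b_0,\ldots,b_M$ the standard basis of $\BC^{M+1}$, put
\begin{equation}
\phi_x:=\sqrt{1-\delta}\;b_0\otimes b_0+\sqrt\delta\,\chi_x,\qquad\chi_x:=\sum_{s=1}^M\sqrt{x_s/M}\;b_s\otimes b_s .
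\end{equation}
Let $U,V\in U(M)$ be independent and Haar distributed, acting on $\BC^{M+1}$ and fixing $b_0$. Denote by $\sigma_x$ the mean of the projection onto $((U\otimes V)\phi_x)^{\otimes m}$.

\begin{lemma}\label{twirl}
For two such vectors $x,y$, the trace distance $\Delta:=\frac12\|\sigma_x-\sigma_y\|_1$ satisfies
\begin{equation}
\Delta=\sum_{\ell=0}^m\binom m\ell\delta^\ell(1-\delta)^{m-\ell}\,\|P^\ell_x-P^\ell_y\|\leq\|P_{bx}-P_{by}\|,\qquad b:=\frac{2m\delta}M .
\end{equation}
\end{lemma}

\begin{proof}
Inserting $m-\ell$ factors $b_0\otimes b_0$ and symmetrizing gives, after normalization, an equivariant isometric embedding of $\Sym^\ell(\BC^M\otimes\BC^M)$. The vector $\phi_x^{\otimes m}$ is the sum of the images of the $\chi_x^{\otimes\ell}$, with the square roots of the binomial weights as coefficients. The summands $V_\lb\otimes V_\lb$, $|\lb|\leq m$, are irreducible and inequivalent. By Schur's lemma, $\sigma_x$ is a scalar on each of them and has no off-diagonal blocks. Its trace on the $\lb$th summand is the binomial weight of $\ell=|\lb|$ times $P_x^\ell(\lb)$. This proves the equality.

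Since $\delta\leq1-\ee^{-2\delta}$, a binomial variable with parameters $m,\delta$ is stochastically smaller than a Poisson variable of mean $2m\delta=|bx|$. The inequality follows from Lemma \ref{kernels}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
We have $2\leq q\leq r$. Put
$$
L:=\Bigl\lceil\frac{r-1}{2(q-1)}\Bigr\rceil,\qquad D:=r-1-L(q-1),\qquad M:=D+Lq=r-1+L .
$$
Then $D\geq0$: either $L=1$, or $q-1<(r-1)/2$ and so $L(q-1)<r-1$. Also
\begin{equation}\label{sizes}
\frac r{2q}\leq L\leq\frac r2,\qquad\frac ML\leq2q,\qquad n:=D+q\geq\frac r2 .
\end{equation}
With the nodes (\ref{nodes}), define
$$
x:=(1^D,\underbrace{1-c,\ldots,1-c}_L),\qquad y:=(1^D,\underbrace{1-c',\ldots,1-c'}_L),\qquad\delta:=\frac{q^2M\ep^2}{LN}.
$$
Then $|x|=|y|=M$, $M+1\leq 2r$, and $\delta\leq2q^3\ep^2/N\leq1/2$. By (\ref{gap}), $\phi_x$ has rank at most $1+D+L(q-1)=r$. The spectrum of $\phi_y$ has $r+L$ entries, each at least $2\delta/(q^2M)$, so
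$$
\tail(\phi_y)\geq\frac{2L\delta}{q^2M}=\frac{2\ep^2}N .
$$
Place an independently rotated copy of $\phi_x$ on every edge, or else an independently rotated copy of $\phi_y$ on every edge. By Lemma \ref{far}, the first state always lies in $X_r$, and the second is always at distance at least $\ep$. An $\ep$-test on $m$ copies must accept $\sigma_x^{\otimes N}$ with probability $\geq2/3$ and $\sigma_y^{\otimes N}$ with probability $\leq1/3$. Hence
\begin{equation}\label{third}
N\Delta\geq1/3 .
\end{equation}

\medbreak\noindent\underline{The case $q=r$}: Here $L=1$, $D=0$, $M=r$ and $\delta=r^3\ep^2/N$. The power sums of $x$ and $y$ agree in degree $<r$, so $P_x^\ell=P_y^\ell$ for $\ell<r$. By the equality in Lemma \ref{twirl},
$$
\Delta\leq\binom mr\delta^r\leq\Bigl(\frac{\ee\,m\delta}r\Bigr)^r .
$$
With (\ref{third}) and $3^{1/r}<2$, this yields
\begin{equation}\label{smallr}
m\geq\frac{N^{1-1/r}}{2\ee\,r^2\ep^2},
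\end{equation}
which is stronger than the claim.

\medbreak\noindent\underline{The case $q<r$}: Here $\ee^{-q}\leq1/(\ee Nr)$. Pass from $x$ to $y$ by changing one of the $L$ blocks at a time. At each change, Lemma \ref{kernels}(ii) removes the other $L-1$ blocks, leaving the two vectors of Corollary \ref{block}, with $n=D+q$. Suppose that $\theta=\ee^2(q+1)b/n\leq\ee^{-2}$. Then Lemma \ref{twirl} and (\ref{sizes}) give
$$
N\Delta\leq\sqrt2\,NL\,\ee^{-q}\leq\frac{\sqrt2}{2\ee}<\frac13,
$$
contradicting (\ref{third}). So
$$
\frac{2mq^2\ep^2}{LN}=b>\frac n{\ee^4(q+1)}\geq\frac r{3\ee^4q}.
$$
Since $L\geq r/(2q)$ and $12\ee^4<700$, we conclude that $m>r^2N/(700\,q^4\ep^2)$, which again is stronger than the claim.
\end{proof}

\subsection{Chains of qubits}

\begin{proof}[Proof of Corollary \ref{qubits}]
The upper bound is Theorem \ref{upper}. For the lower bound, choose a two-dimensional subspace at each site, and let $p$ be the integer with $2^{p-1}\leq r<2^p$. Form $N':=\lfloor(N+1)/2p\rfloor$ blocks of $2p$ consecutive sites, and put the remaining sites in a fixed product state. Each half of a block contains a copy of $\BC^{r+1}$. Place in the blocks the randomly rotated states $\phi_x$, or $\phi_y$, of section 4.3, taking $q=r$ and $N'$ in place of $N$. The derivation of (\ref{smallr}) uses only $q=r$, $\ep^2\leq1/2$ and $\delta\leq1/2$, and the last condition holds when $N'\geq r^3$.

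A cut inside a block, other than the middle one, has at most $p-1$ qubits of that block on one side. Its rank is at most $2^{p-1}\leq r$. So the states made from $\phi_x$ belong to $X_r$. Merging the sites of each half block only removes rank conditions, and Lemma \ref{far} applies to the merged chain. So the states made from $\phi_y$ are at distance at least $\ep$ from $X_r$. Therefore (\ref{smallr}) holds with $N'$ in place of $N$, and $N'\geq N/(4p)$ for large $N$.
\end{proof}

\end{document}
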